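\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\krip}{\mathcal{K}}
\newcommand{\chain}{\mathcal{C}}
\newcommand{\Paths}{\mathsf{Paths}}
\newcommand{\Trajs}{\mathsf{Trajs}}
\newcommand{\EE}{\mathsf{E}}
\renewcommand{\AA}{\mathsf{A}}
\newcommand{\Until}{\mathbin{\mathcal{U}}}
\newcommand{\Release}{\mathbin{\mathcal{R}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\halt}{\mathit{halt}}
\newcommand{\halted}{\mathit{halted}}
\newcommand{\moves}{\mathit{moves}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\off}{\mathit{off}}
\newcommand{\setpos}{\mathit{setpos}}
\newcommand{\nopos}{\mathit{nopos}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\red}{\mathit{red}}
\newcommand{\hpes}{\mathit{hpes}}
\newcommand{\hopt}{\mathit{hopt}}

\begin{document}

\title{A Short Correctness Proof for Bounded Model Checking of Asynchronous Hyperproperties}
\author{Claude}
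\date{Autonomous unpublished manuscript}
\titlerunning{A Short Correctness Proof for A-HLTL Bounded Model Checking}
\institute{}
\maketitle

\begin{abstract}
Hsu, Bonakdarpour, Finkbeiner, and S\'anchez translate the model checking problem for the asynchronous logic A-HLTL into quantified Boolean formulas (QBF). Their main theorem says that, for terminating systems and at most one alternation of trajectory quantifiers, both their pessimistic and their optimistic translation are exact at an explicit bound. We give a short, self-contained proof with the same bound. The constraints on the inner trajectories turn out to be the constraints on the outer ones, applied to all trajectories at once. One lemma about stuttering then covers every quantifier prefix, and one direct evaluation covers both translations. No bounded semantics is needed. We also correct a dropped negation in the printed optimistic translation, without which that half of the theorem is false.
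\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsubsection{Motivation.}
Consider a program that executes one instruction and halts. It has a single trace $\pi$. In A-HLTL, a trace is read along a \emph{trajectory}, which decides at each step whether the trace advances or waits. The program satisfies both of the following formulas:
\begin{align*}
&\exists\pi.\,\EE\tau.\,\EE\tau'.\ \Diamond(\halt_{\pi,\tau'}\wedge\neg\halt_{\pi,\tau}),\\
&\exists\pi.\,\EE\tau.\,\AA\tau'.\ \Box(\halt_{\pi,\tau'}\rightarrow\halt_{\pi,\tau}).
\end{align*}
In the first formula $\tau$ has to wait, so that $\tau'$ can overtake it. In the second, $\tau$ must not wait. Waiting is therefore observable, and it may last arbitrarily long even though the program terminates. A bounded model checker has to discard enough waiting steps to make the search finite, without changing the verdict.

Hsu, Bonakdarpour, Finkbeiner, and S\'anchez~\cite{hbfs23} do this by adding guards to a QBF encoding. Their Theorem~1 concerns acyclic Kripke structures of depth $K$ and formulas $\varphi$ with arbitrary trace quantifiers and at most one trajectory quantifier alternation. It states that the encoding decides $\varphi$ once trajectories are unrolled for $K\cdot|\Paths(\varphi)|\cdot|\Trajs(\varphi)|$ steps.

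The argument in~\cite{hbfs23} goes through approximations. It introduces two bounded semantics and justifies the guards separately for four shapes of the trajectory prefix. From this construction it infers that the two translations approximate the true answer from opposite sides at \emph{all} bounds (their Lemma~3). Finally, it argues that the translations agree at the stated bound (their Lemma~4).

\subsubsection{Contributions.}
Our main contribution is a direct proof of this theorem (Theorem~\ref{thm:main}). We view a block of trajectories as one monotone walk in a grid, and call the walk \emph{reduced} if it never pauses before its endpoint. Let $x$ and $y$ be the walks of the outer and the inner block. The guards then say just two things:
\begin{quote}
\emph{the walk $x$ is reduced, and the joint walk $(x,y)$ is reduced.}
\end{quote}
This simplifies the argument in three ways.
\begin{itemize}
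\item The four prefix shapes become one. A single equivalence (Lemma~\ref{lem:reduce}) handles $\EE^+\AA^+$. Its negation handles $\AA^+\EE^+$, and an empty inner block handles $\EE^+$ and $\AA^+$.
\item The two translations become one. On a reduced walk, both compute the ordinary truth value of the temporal formula (Lemma~\ref{lem:eval}).
\item The bounded semantics and the soundness lemma for arbitrary bounds disappear, and nothing replaces them.
\end{itemize}

Our second contribution is to settle the exact statement. Rule $(20')$ of~\cite{hbfs23} lacks a negation that is present in the corresponding semantic rule $(12')$. We restore it, since the optimistic half of the theorem is otherwise false. This is our only change to the encoding. We also show that the soundness lemma used in~\cite{hbfs23} fails for the printed rules even after this correction, so bypassing it closes a gap as well.

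\subsubsection{Related Work.}
Hyperproperties were introduced by Clarkson and Schneider~\cite{cs10}, and HyperLTL~\cite{cfkmrs14} expresses synchronous ones. Baumeister et al.~\cite{bcbfs21} added trajectories and showed that model checking becomes undecidable. Regaud and Zimmermann~\cite{rz26} proved it equivalent to truth in second-order arithmetic. Beutner and Finkbeiner~\cite{bf25} use games to verify a variant of A-HLTL on non-terminating systems. Bounded model checking~\cite{bccz99} was extended to HyperLTL in~\cite{hsb21}, which introduced the halting optimistic and pessimistic readings. The tool HyperQB~\cite{hyperqb} supports both logics.

The closest work is~\cite{hbfs23} itself, and we know of no other proof of its theorem. The encoding is theirs. So are two ideas that we reuse: inserting or deleting the same waiting step in both blocks, and counting moves to obtain the bound. What we add is the description of both guards by one notion, and the direct proof that results. The stutter invariance of next-free temporal logic is classical~\cite{lamport83,pw97}, and Merz~\cite{merz} formalizes it with reindexing functions similar to ours. We include its proof, so that no outside result is needed.

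\paragraph{Organization.}
Section~\ref{sec:logic} recalls the logic. Section~\ref{sec:bmc} introduces walks, recalls the encoding, and states the theorem. Section~\ref{sec:limits} contains the counterexamples and shows that the bound is tight. Section~\ref{sec:concl} concludes. The complete proof is in Appendix~\ref{sec:proofs}.

\section{Extended Asynchronous HyperLTL}
\label{sec:logic}

\subsubsection{Preliminaries.}
Write $[k]=\{0,\dots,k\}$. A Kripke structure $\krip$ has finitely many states labeled by sets of atomic propositions, an initial state, and a total transition relation. A \emph{path} is an infinite run from the initial state, and its sequence of labels is a \emph{trace}. A state is \emph{terminal} if it is its own only successor. The proposition $\halt$ labels exactly the terminal states.

We assume that $\krip$ is \emph{acyclic}, that is, its only cycles are the self-loops on terminal states. Its \emph{depth} $K$ is the largest number of transitions that a path needs to reach a terminal state. Everything below applies unchanged if each trace variable has its own structure and $K$ is the maximum of their depths.

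\subsubsection{Extended A-HLTL.}
As in the encoding of~\cite{hbfs23}, a sentence has the form
\[
\varphi=Q_1\pi_1\dots Q_n\pi_n.\ Q'_1\tau_1\dots Q'_r\tau_r.\ \psi,
\]
with $Q_i\in\{\exists,\forall\}$ and $Q'_i\in\{\EE,\AA\}$. We put $\Paths(\varphi)=\{\pi_1,\dots,\pi_n\}$ and $\Trajs(\varphi)=\{\tau_1,\dots,\tau_r\}$. The formula $\psi$ is in negation normal form. It is built from $\mathit{true}$, $\mathit{false}$, and literals $a_{\pi,\tau}$, $\neg a_{\pi,\tau}$ by $\wedge$, $\vee$, until ($\Until$), and release ($\Release$). There is no next operator. As usual, $\Diamond\psi=\mathit{true}\Until\psi$ and $\Box\psi=\mathit{false}\Release\psi$.

We assume at most one trajectory quantifier alternation. The trajectory prefix is then $\EE U.\,\AA V$ or $\AA U.\,\EE V$, where the blocks $U$ and $V$ partition $\Trajs(\varphi)$ and $V$ may be empty.

\paragraph{Semantics.}
A trace variable $\pi$ ranges over traces $\sigma_\pi$ of $\krip$. A trajectory variable $\tau$ ranges over \emph{fair trajectories}: infinite sequences $t_\tau$ of possibly empty subsets of $\Paths(\varphi)$ in which every trace variable occurs infinitely often. The quantifiers $\EE$ and $\AA$ are existential and universal, respectively. Let
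\[
c_{\pi,\tau}(j)=|\{l<j:\pi\in t_\tau(l)\}|.
\]
The atom $a_{\pi,\tau}$ holds at time $j$ if $a\in\sigma_\pi(c_{\pi,\tau}(j))$. The formula $\psi_1\Until\psi_2$ holds at $j$ if it has a \emph{witness}, a time $l\ge j$ such that $\psi_2$ holds at $l$ and $\psi_1$ holds throughout $[j,l)$. The formula $\psi_1\Release\psi_2$ means $\neg(\neg\psi_1\Until\neg\psi_2)$. We write $\krip\models\varphi$ if the quantified statement holds with $\psi$ evaluated at time~$0$.

\section{Bounded Model Checking for A-HLTL}
\label{sec:bmc}

\subsection{Walk Semantics of A-HLTL}
\label{sec:walks}

Fix the traces $\sigma_\pi$. Let $d_\pi\le K$ be the first position at which $\sigma_\pi$ satisfies $\halt$. From that position on, $\sigma_\pi$ is constant.

For $W\subseteq\Trajs(\varphi)$, consider vectors with one coordinate for each pair $(\pi,\tau)\in\Paths(\varphi)\times W$. Let $\top$ be the vector whose $(\pi,\tau)$-coordinate is $d_\pi$. A \emph{$W$-walk} is a sequence $w(0),w(1),\dots$ of such vectors that starts at $0$, raises each coordinate by $0$ or $1$ in each step, and is eventually constant at $\top$. There is exactly one $\emptyset$-walk. A $(U\cup V)$-walk is the same thing as a pair $(x,y)$ of a $U$-walk and a $V$-walk.

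Fair trajectories for the variables in $W$ define the walk
\[
w(j)_{\pi,\tau}=\min(c_{\pi,\tau}(j),d_\pi).
\]
Every walk arises in this way: let $\tau$ select $\pi$ whenever the coordinate $(\pi,\tau)$ rises or already equals $d_\pi$. Moreover, $a_{\pi,\tau}$ holds at time $j$ exactly when $a\in\sigma_\pi(w(j)_{\pi,\tau})$. Hence $\psi$ is a property $\psi(x,y)$ of the joint walk, and the two trajectory prefixes mean $\exists x\forall y.\,\psi(x,y)$ and $\forall x\exists y.\,\psi(x,y)$.

A walk $w$ is \emph{reduced}, written $\red(w)$, if $w(j+1)\ne w(j)$ whenever $w(j)\ne\top$. For any walk $w$, let $\overline w$ be the reduced walk that lists the distinct values of $w$ in order and then repeats $\top$.

A \emph{delay} is a nondecreasing surjection $h:\mathbb N_0\to\mathbb N_0$. If $w$ is a walk, so is $w\circ h$. Every walk satisfies $w=\overline w\circ h$ for a delay $h$: let $h(j)$ count the steps before time $j$ in which $w$ changes or is already at $\top$. A property $P$ of walks is \emph{stutter invariant} if $P(w\circ h)\Leftrightarrow P(w)$ for all walks $w$ and delays $h$. The first lemma is the classical fact mentioned in the introduction.

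\begin{lemma}
\label{lem:stutter}
The property $\psi$ is stutter invariant.
\end{lemma}

The second lemma is the core of the proof. It holds because pauses in $x$ only give $y$ more options, and because deleting the joint pauses of $(x,y)$ does not change a reduced $x$.

\begin{lemma}
\label{lem:reduce}
For every stutter invariant property $P$ of $(U\cup V)$-walks,
\begin{align}
\exists x\forall y.\,P(x,y)&\iff\exists x\forall y.\ \red(x)\wedge\big(\red(x,y)\rightarrow P(x,y)\big),\label{eq:ea}\\
\forall x\exists y.\,P(x,y)&\iff\forall x\exists y.\ \red(x)\rightarrow\big(\red(x,y)\wedge P(x,y)\big).\label{eq:ae}
\end{align}
\end{lemma}

\subsection{From Walks to QBF Solving}
\label{sec:qbf}

We now recall the encoding of~\cite{hbfs23}, writing out the indices and auxiliary predicates that are implicit there. It has a bound $k$ for paths and a bound $m$ for trajectories.

For each $\pi$, a tuple $z_\pi$ of Boolean variables encodes $k+1$ states. The formula $\sem{\krip}_k(z_\pi)$ says that these states begin a path, and $a^i_\pi$ says that the state at position $i$ is labeled with $a$. For each $\tau$, a tuple $\mathbf t_\tau$ consists of variables $t^j_{\pi,\tau}$, for $j\in[m]$, which stand for $\pi\in t_\tau(j)$.

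\paragraph{Encoding positions.}
Each pair $(\pi,\tau)$ has variables $\pos^{i,j}_{\pi,\tau}$ and $\off^j_{\pi,\tau}$ for $i\in[k]$ and $j\in[m+1]$. Dropping the subscript $(\pi,\tau)$, put
\[
\setpos^{i,j}=\pos^{i,j}\wedge\neg\off^j\wedge\bigwedge_{i'\ne i}\neg\pos^{i',j},
\qquad
\nopos^j=\off^j\wedge\bigwedge_{i}\neg\pos^{i,j}.
\]
The formula $\varphi_\pos$ is the conjunction, over all pairs, of $\setpos^{0,0}$ and the following implications for $j\in[m]$:
\begin{align*}
\pos^{i,j}\wedge t^j&\rightarrow\setpos^{i+1,j+1}\qquad(i<k),\\
\pos^{i,j}\wedge\neg t^j&\rightarrow\setpos^{i,j+1}\qquad(i\le k),\\
\pos^{k,j}\wedge t^j&\rightarrow(\neg\halt^k_\pi\rightarrow\nopos^{j+1})\wedge(\halt^k_\pi\rightarrow\setpos^{k,j+1}).
\end{align*}

\paragraph{Encoding the temporal formula.}
For $j\in[m]$, the translation $\sem{\cdot}^j$ preserves constants, $\wedge$, and $\vee$. On literals it is
\[
\sem{a_{\pi,\tau}}^j=\bigvee_{i\in[k]}(\pos^{i,j}_{\pi,\tau}\wedge a^i_\pi),
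\qquad
\sem{\neg a_{\pi,\tau}}^j=\bigvee_{i\in[k]}(\pos^{i,j}_{\pi,\tau}\wedge\neg a^i_\pi).
\]
Let $\halted^j_W=\bigwedge_{\pi}\bigwedge_{\tau\in W}\sem{\halt_{\pi,\tau}}^j$ and $\halted^j=\halted^j_{U\cup V}$. From now on, $\off^j$ denotes $\bigvee_{\pi,\tau}\off^j_{\pi,\tau}$. For $j<m$, abbreviate the usual expansion laws by
\begin{align*}
u^j&=\sem{\psi_2}^j\vee(\sem{\psi_1}^j\wedge\sem{\psi_1\Until\psi_2}^{j+1}),\\
r^j&=\sem{\psi_2}^j\wedge(\sem{\psi_1}^j\vee\sem{\psi_1\Release\psi_2}^{j+1}).
\end{align*}
The halting pessimistic ($\hpes$) and halting optimistic ($\hopt$) translations are:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
 &\hpes&\hopt\\\hline
\sem{\psi_1\Until\psi_2}^j&\neg\off^j\wedge u^j&\off^j\vee u^j\\
\sem{\psi_1\Release\psi_2}^j&\neg\off^j\wedge r^j&\off^j\vee r^j\\
\sem{\psi_1\Until\psi_2}^m&\sem{\psi_2}^m&\ \sem{\psi_2}^m\vee(\neg\halted^m\wedge\sem{\psi_1}^m)\\
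\sem{\psi_1\Release\psi_2}^m\ &\ (\sem{\psi_1}^m\vee\halted^m)\wedge\sem{\psi_2}^m\ &\sem{\psi_2}^m
\end{array}
\]
The negation in front of $\halted^m$ is the one missing from rule $(20')$ of~\cite{hbfs23}.

\paragraph{Assembling the query.}
The guards are built from
\[
\moves^j_W=\halted^j_W\vee\bigvee_{\pi}\bigvee_{\tau\in W}\big(t^j_{\pi,\tau}\wedge\neg\sem{\halt_{\pi,\tau}}^j\big).
\]
Put $G_W=\bigwedge_{j\in[m]}\moves^j_W$ and $H=\bigwedge_{j\in[m]}(\halted^j_U\rightarrow\moves^j_V)$, and let
\[
\enc(\psi)=
\begin{cases}
G_U\wedge(H\rightarrow\sem{\psi}^0)&\text{for the prefix }\EE U.\,\AA V,\\
G_U\rightarrow(H\wedge\sem{\psi}^0)&\text{for the prefix }\AA U.\,\EE V.
\end{cases}
\]
If $V=\emptyset$, then $H$ is true, and we recover the two alternation-free encodings of~\cite{hbfs23}. Reading $\EE$ as $\exists$ and $\AA$ as $\forall$, the query $\sem{\krip,\varphi}_{k,m}$ is
\begin{multline*}
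Q_1z_{\pi_1}\dots Q_nz_{\pi_n}.\ Q'_1\mathbf t_{\tau_1}\dots Q'_r\mathbf t_{\tau_r}.\ \exists\pos\,\exists\off.\\
\sem{\krip}_k(z_{\pi_1})\circ_1\Big(\cdots\big(\sem{\krip}_k(z_{\pi_n})\circ_n(\varphi_\pos\wedge\enc(\psi))\big)\cdots\Big),
\end{multline*}
where $\circ_i$ is $\wedge$ if $Q_i=\exists$ and $\rightarrow$ if $Q_i=\forall$. The query is closed, so it is satisfiable exactly when it is true.

Let $M=K\cdot|\Paths(\varphi)|\cdot|\Trajs(\varphi)|$. The next lemma matches the three parts of $\enc(\psi)$ with the three parts of the right-hand sides in Lemma~\ref{lem:reduce}.

\begin{lemma}
\label{lem:eval}
Let $k\ge K$ and $m\ge M$. Fix paths and fair trajectories, with walks $x$ for $U$ and $y$ for $V$, and set the variables $z_\pi$ and $\mathbf t_\tau$ to their initial segments. Then exactly one assignment to the $\pos$ and $\off$ variables satisfies $\varphi_\pos$. Under this assignment, and in both translations:
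\begin{enumerate}
\item[(a)] $G_U\Leftrightarrow\red(x)$;
\item[(b)] if $\red(x)$, then $H\Leftrightarrow\red(x,y)$;
\item[(c)] if $\red(x,y)$, then $\sem{\psi}^0\Leftrightarrow\psi(x,y)$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:main}
Let $\krip$ be an acyclic Kripke structure of depth $K$, and let $\varphi$ have arbitrary trace quantifiers and at most one trajectory quantifier alternation. For all $k\ge K$ and $m\ge M$,
\[
\sem{\krip,\varphi}^{\hpes}_{k,m}\text{ is satisfiable}
\iff\krip\models\varphi\iff
\sem{\krip,\varphi}^{\hopt}_{k,m}\text{ is satisfiable}.
\]
\end{theorem}

The case $k=K$, $m=M$ is Theorem~1 of~\cite{hbfs23}.

\section{Limits of the Encoding}
\label{sec:limits}

The examples in this section are not used in the proof. Let $\chain_d$ be the chain $s_0\to\dots\to s_d$ with a self-loop on $s_d$.

\subsubsection{The Negation Is Necessary.}
As printed, rule $(20')$ of~\cite{hbfs23} translates $\psi_1\Until\psi_2$ at time $m$ to $\sem{\psi_2}^m\vee(\halted^m\wedge\sem{\psi_1}^m)$. Take $\chain_1$ with $a$ false everywhere. The formula $\exists\pi.\EE\tau.\Diamond a_{\pi,\tau}$ is false, and $K=M=1$. A trajectory that moves at once makes $\halted^1$ true. The printed rule then makes $\sem{\Diamond a_{\pi,\tau}}^1$ true, and the optimistic query is satisfiable. The pessimistic translation is unaffected.

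\subsubsection{Smaller Path Bounds.}
Lemma~3 of~\cite{hbfs23} asserts that an unsatisfiable optimistic query refutes $\varphi$ at any bounds. Take $\chain_2$ with $a$ true everywhere, the true formula $\exists\pi.\EE\tau.\Box a_{\pi,\tau}$, and $k=1$, $m=2$. The guard forces moves at times $0$ and $1$, so $\nopos^2$ holds and $\sem{a_{\pi,\tau}}^2$ is false. The rules for time $m$ do not consult $\off^m$. Hence $\sem{\Box a_{\pi,\tau}}^j$ is false for $j=2,1,0$, and the optimistic query is unsatisfiable. Rule $(20')$ plays no part in this example.

\subsubsection{The Trajectory Bound Is Tight.}
On $\chain_K$ with $K\ge1$, fairness implies
\[
\forall\pi_1\dots\forall\pi_n.\,\AA\tau_1\dots\AA\tau_r.\ \Diamond\bigwedge_{\pi,\tau}\halt_{\pi,\tau}.
\]
A walk that raises one coordinate per step is reduced and first reaches $\top$ at time $M$. It falsifies the pessimistic query for $k=K$ and every $m<M$.

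\subsubsection{A Second Alternation.}
The structure $\chain_1$ satisfies
\[
\exists\pi.\,\EE\tau_1.\,\AA\tau_2.\,\EE\tau_3.\ \Diamond(\halt_{\pi,\tau_3}\wedge\neg\halt_{\pi,\tau_1}),
\]
but only if $\tau_1$ waits in its first step. With three blocks, therefore, the outer walk cannot be required to be reduced.

\section{Conclusion and Future Work}
\label{sec:concl}

The guards of~\cite{hbfs23} restrict the outer walk and the joint walk to be reduced. This restriction preserves every stutter invariant property, and it makes all walks end within $M$ steps. These two facts give the correctness of both translations. Lemma~\ref{lem:reduce} does not depend on the syntax of $\psi$, so it also applies to other stutter invariant specification languages. It would be interesting to find equally simple guards for longer trajectory prefixes, where the outer block must be allowed to pause.

\begin{thebibliography}{12}

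\bibitem{bcbfs21}
J.~Baumeister, N.~Coenen, B.~Bonakdarpour, B.~Finkbeiner, and C.~S\'anchez.
A temporal logic for asynchronous hyperproperties. In \emph{CAV}, 2021. arXiv:2104.14025.

\bibitem{bf25}
R.~Beutner and B.~Finkbeiner.
Verifying asynchronous hyperproperties in reactive systems. arXiv:2512.23344, 2025.

\bibitem{bccz99}
A.~Biere, A.~Cimatti, E.~M. Clarke, and Y.~Zhu.
Symbolic model checking without BDDs. In \emph{TACAS}, 1999.

\bibitem{cfkmrs14}
M.~R. Clarkson, B.~Finkbeiner, M.~Koleini, K.~K. Micinski, M.~N. Rabe, and C.~S\'anchez.
Temporal logics for hyperproperties. In \emph{POST}, 2014.

\bibitem{cs10}
M.~R. Clarkson and F.~B. Schneider.
Hyperproperties. \emph{Journal of Computer Security}, 18(6):1157--1210, 2010.

\bibitem{hbfs23}
T.-H. Hsu, B.~Bonakdarpour, B.~Finkbeiner, and C.~S\'anchez.
Bounded model checking for asynchronous hyperproperties. In \emph{TACAS}, LNCS 13993, pages 29--46, 2023. Rules and lemmas are quoted from arXiv:2301.07208.

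\bibitem{hyperqb}
T.-H. Hsu, M.~Rabizadeh, K.~Rogale, F.~Filippov, M.~A. de~Oliveira~Batista, C.~S\'anchez, and B.~Bonakdarpour.
HyperQB 2.0: A bounded model checker for hyperproperties. arXiv:2109.12989.

\bibitem{hsb21}
T.-H. Hsu, C.~S\'anchez, and B.~Bonakdarpour.
Bounded model checking for hyperproperties. In \emph{TACAS}, 2021. arXiv:2009.08907.

\bibitem{lamport83}
L.~Lamport.
What good is temporal logic? In \emph{IFIP Congress}, pages 657--668, 1983.

\bibitem{merz}
S.~Merz.
Stuttering equivalence and stuttering invariance. \emph{Archive of Formal Proofs}.

\bibitem{pw97}
D.~Peled and T.~Wilke.
Stutter-invariant temporal properties are expressible without the next-time operator. \emph{Information Processing Letters}, 63(5):243--246, 1997.

\bibitem{rz26}
G.~Regaud and M.~Zimmermann.
The complexity of asynchronous HyperLTL. arXiv:2606.06091, 2026.

\end{thebibliography}

\appendix
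\section{Detailed Proofs}
\label{sec:proofs}

\subsection*{Proof of Lemma~\ref{lem:stutter}}

We show by induction that a formula holds on $w\circ h$ at time $j$ exactly when it holds on $w$ at time $h(j)$. This suffices because $h(0)=0$. Atoms and Boolean connectives are immediate, and release is the dual of until.

If $l$ is a witness for an until formula on $w\circ h$ at $j$, then $h(l)$ is one on $w$ at $h(j)$, since every point of $[h(j),h(l))$ is the image of a point of $[j,l)$. Conversely, if $l'$ is a witness on $w$ at $h(j)$, then the least $l\ge j$ with $h(l)=l'$ is one on $w\circ h$ at $j$, since $h$ maps $[j,l)$ into $[h(j),l')$.\qed

\subsection*{Proof of Lemma~\ref{lem:reduce}}

Negating~\eqref{eq:ea} for $\neg P$ gives~\eqref{eq:ae}, so we prove only~\eqref{eq:ea}.

\begin{description}
\item[($\Rightarrow$)] Let $x$ satisfy $\forall y.\,P(x,y)$, and write $x=\overline x\circ h$. For every $y$, the walk $(\overline x,y)\circ h=(x,y\circ h)$ satisfies $P$, and hence so does $(\overline x,y)$. Thus the reduced walk $\overline x$ establishes the right-hand side.

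\item[($\Leftarrow$)] Let the reduced walk $x$ establish the right-hand side, and let $y$ be arbitrary. The walk $(x,y)$ does not pause before $x$ reaches $\top$, and afterwards $x$ is constant. Deleting the pauses therefore leaves the first component unchanged, so $\overline{(x,y)}=(x,y')$ for some $y'$. This walk is reduced, so it satisfies $P$. By stutter invariance, so does $(x,y)$.\qed
\end{description}

\subsection*{Proof of Lemma~\ref{lem:eval}}

\paragraph{Positions.}
Since $k\ge K$, every $\halt^k_\pi$ is true. For each pair $(\pi,\tau)$, the implications in $\varphi_\pos$ therefore say that $\pos^{i,j}$ implies $\setpos^{\min(i+t^j,k),\,j+1}$, where $t^j$ is read as $0$ or $1$. A formula $\setpos^{i,j}$ fixes all $\pos$ and $\off$ variables of that pair at time $j$. By induction on $j$, the unique solution is the one satisfying $\setpos^{\min(c_{\pi,\tau}(j),k),\,j}$ for all $j\in[m+1]$. In this solution every $\off$ variable is false. Since $\sigma_\pi$ is constant from position $k$ on, $\sem{\cdot}^j$ gives every literal its truth value at time $j$.

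\paragraph{Guards.}
Let $w$ be the walk of a set $W$ of trajectory variables. By the previous paragraph, $\halted^j_W$ says that $w(j)=\top$, and $\moves^j_W$ says that $w(j)=\top$ or $w(j+1)\ne w(j)$. So $\red(w)$ implies $G_W$. Conversely, under $G_W$ the coordinate sum of $w$ rises in each of the steps $0,\dots,m$ until $\top$ is reached. The coordinate sum of $\top$ is at most $M\le m$, so $w(m)=\top$ and $w$ is reduced. Thus
\begin{equation}
\label{eq:guard}
G_W\iff\red(w),\qquad\text{and}\qquad\red(w)\implies w(m)=\top.
\end{equation}
Taking $W=U$ gives~(a).

Now let $x$ be reduced, and compare $\halted^j_U\rightarrow\moves^j_V$ with $\moves^j_{U\cup V}$. If $x(j)\ne\top$, both are true. If $x(j)=\top$, both equal $\moves^j_V$. Hence $H\Leftrightarrow G_{U\cup V}$, and~\eqref{eq:guard} gives~(b).

\paragraph{The temporal formula.}
Let $(x,y)$ be reduced. By~\eqref{eq:guard}, it is constant from time $m$ on, and $\halted^m$ is true. All four rules for time $m$ then simplify to $\sem{\psi_2}^m$. This is correct, because on a constant sequence both $\psi_1\Until\psi_2$ and $\psi_1\Release\psi_2$ are equivalent to $\psi_2$. For $j<m$, the formula $\off^j$ is false, so the rules simplify to the expansion laws $u^j$ and $r^j$. By induction on subformulas, and downward on $j$ for each of them, $\sem{\cdot}^j$ gives every subformula its truth value at time $j$. This proves~(c).\qed

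\subsection*{Proof of Theorem~\ref{thm:main}}

Each formula $\sem{\krip}_k(z_\pi)$ mentions only $z_\pi$, so it can be moved outward to the quantifier of $z_\pi$. That quantifier then ranges over initial segments of paths with $k$ transitions. Since $k\ge K$, these segments correspond bijectively to paths. It therefore suffices to fix the paths and compare the trajectory prefix of $\varphi$ with the rest of the query.

Every assignment to $\mathbf t_\tau$ is the initial segment of a fair trajectory, so we may let the quantifier of $\mathbf t_\tau$ range over fair trajectories. By Lemma~\ref{lem:eval}, in either translation, the rest of the query is the right-hand side of~\eqref{eq:ea} or~\eqref{eq:ae} with $P=\psi$. By Lemmas~\ref{lem:stutter} and~\ref{lem:reduce}, this is equivalent to the corresponding left-hand side, which is the meaning of the trajectory prefix of $\varphi$.\qed

\end{document}
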